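\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\sY}{\mathcal Y}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\sO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\ratl}{\dashrightarrow}
\newcommand{\Movo}{\operatorname{Mov}^\circ}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
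\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Flops of the DNV family in arbitrary degree]{Combinatorial K3 surfaces and flops of the Dolgachev--Nikulin--Voisin family in arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hulek and Lehn described flops of type I and II between models of the Dolgachev--Nikulin--Voisin family in degree $2$ by a map between the Picard groups of the normalized central fibers. We construct a canonical isometry of this kind for every birational map between models, in every degree $2d$. We also classify all flops. Besides those of type I and II there is exactly one further kind, which exists if and only if $d\geq 2$: a birational involution that flops $d+1$ curves at once. Up to a unique element of the group generated by these involutions, every birational map is a composition of projective flops of type I and II. For $d\geq2$ this group is infinite.
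\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Gross, Hacking, Keel and Siebert proposed to compactify the moduli space of K3 surfaces of degree $2d$ by means of the Mori fan of the Dolgachev--Nikulin--Voisin (DNV) family; see \cite{HL22,HLL20} for accounts. The maximal cones of this fan are the nef cones of the models $\sY\to S$ of the family. To compute it, one has to move all these cones into one Picard group, and so one needs the pushforward along birational maps between models.

For $d=1$, Hulek and Liese \cite{HL22} enumerated the maximal cones and factored all birational maps into automorphisms and flops of type I and II. The main theorem of Hulek and Lehn \cite{HL25} describes the pushforward along these two kinds of flops, again for $d=1$. It is the restriction of a \emph{combinatorial pushforward} $\phi_c$ between the Picard groups of the normalized central fibers $Y^\nu$ and $Y'^\nu$. Both papers work with curve structures, which are specific to degree $2$.

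In this article we treat all degrees and all birational maps. We shall see that for every flop, $Y^\nu$ and $Y'^\nu$ are blow-ups of one smooth surface $Z$ in equally many points. We take $\phi_c$ to be the identity on $\Pic(Z)$ and to send each exceptional curve to the negative of a corresponding exceptional curve, see Definition~\ref{def:phic}. Models are always projective, and flops always belong to a single extremal ray. Our result combines Theorems~\ref{thm:canonical}, \ref{thm:classification}, \ref{thm:involution} and~\ref{thm:factorization}.

\begin{maintheorem}
Let $d\geq 1$ and let $\Phi:\sY\ratl\sY'$ be any birational map over $S$ between models of the DNV family in degree $2d$. Orient the dual complex of the central fiber of $\sY$.
\begin{enumerate}
\item The composition of the combinatorial pushforwards along a shortest factorization of $\Phi$ into flops is independent of the factorization. It is an isometry $\phi_c:\Pic(Y^\nu)\to\Pic(Y'^\nu)$ that restricts to $\Phi_*$ on $\Pic(\sY)$.
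\item Every flop is of type I, of type II, or a \emph{cylinder flop}, which flops two curves of type I and $d-1$ curves of type II simultaneously. Cylinder flops exist if and only if $d\geq2$. Each of them is a birational involution followed by an isomorphism.
\item These involutions generate a group $W\subset\Bir(\sY/S)$ which is a free product of groups of order two, and is infinite for $d\geq2$. There is a unique $w\in W$ such that $\Phi\circ w$ is a composition of flops of type I and II and isomorphisms.
\end{enumerate}
\end{maintheorem}

For $d=1$ and a single flop, (1) is the theorem of \cite{HL25}, and the surface $Z$ provides the geometric reason for $\phi_c$ whose absence is noted in \cite[Section~6.1]{HL25}. By (3), flops of type I and II fail to connect the maximal cones of the Mori fan in every degree greater than $2$, and $W$ measures the failure exactly. We also show that the Mori fan is cut out of the interior of the movable cone by hyperplanes, and that lattice data of one central fiber determine its maximal cones by an explicit recursion. We do not count their orbits for $d\geq2$.

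The case of a single elementary modification is a short computation, and the induced isometry of the lattices of numerically Cartier classes appears in \cite[Proposition~5.18]{AE23}. If non-projective intermediate models are allowed, factorization into elementary modifications is due to Shepherd-Barron \cite{SB83}. The main work here is to decide which curves have to be flopped together in order to stay projective. We do this with the lattice spanned by differences of double curves, which goes back to Friedman and Scattone \cite{FS86}. Hyperplane arrangements for threefold flops originate with Pinkham \cite{Pin83}, and the independence statement in (1) is modeled on the Deligne groupoid relations for flop functors \cite{DW19}.

\subsection*{Outline of the paper}
Section~\ref{sec:surfaces} collects the facts on models that we use and computes the lattice of double curves. In Section~\ref{sec:cones} we describe nef cones and flopping curves. Section~\ref{sec:picard} constructs the combinatorial pushforward and proves (1). Flops are classified in Section~\ref{sec:classification}. In Section~\ref{sec:cylinder} we construct cylinder flops and complete the proofs of (2) and (3).

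\subsection*{Notation}
We put $S=\Spec\C[[t]]$. The central fiber of $\sY\to S$ is $Y=\bigcup Y_i$, its normalization is $Y^\nu=\coprod Y_i^\nu$, and the generic fiber is $X$. A \emph{root} is a lattice vector of square $-2$.

\section{Combinatorial K3 surfaces}\label{sec:surfaces}

\subsection{Models of the DNV family}
A \emph{model} in degree $2d$ is a projective, primitive, maximal type III Kulikov degeneration $\sY\to S$ with $2d$ triple points. We recall from \cite[Section~2]{HL22} what this entails.

The scheme $\sY$ is regular with trivial canonical bundle, and $Y$ has normal crossings; its components may have self-intersections. The dual complex $\Gamma$ is a triangulation of the sphere with $2d$ triangles, in which loops and multiple edges are allowed. We fix an orientation of the sphere. An oriented edge $h$ is a side of the oriented boundary of exactly one triangle $t(h)$, and $\bar h$ denotes the opposite edge. If $h$ starts at the vertex $i$, it determines a component $D_h$ of the anticanonical cycle of the rational surface $Y_i^\nu$. We call this cycle the \emph{boundary}. The curves $D_h$ and $D_{\bar h}$ are glued in $Y$. Put
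\[
N_i=\Pic(Y_i^\nu),\qquad N=\bigoplus_i N_i,\qquad \Delta_h=D_h-D_{\bar h},\qquad J=\sum_h\Z\Delta_h,\qquad L=J^\perp .
\]
The lattice $N$ is unimodular, and $L$ has rank $20+d$. Maximality means that restriction identifies $\Pic(\sY)$ and $\Pic(Y)$ with $L$. Thus $Y$ is a combinatorial K3 surface in the sense of \cite{HL25}. The divisors $Y_i$ have classes $\xi_i=-\sum\Delta_h$, where $h$ runs through the edges starting at $i$. They span an isotropic sublattice $\Xi\subset L\cap J$, with $\sum\xi_i=0$ as the only relation, and there is an isometry
\[
M:=L/\Xi=\Pic(X)\cong U\oplus E_8(-1)^{\oplus2}\oplus\langle-2d\rangle .
\]
For $x\in L_\R$ we write $x_i$ for its component in $N_{i,\R}$ and $\bar x$ for its image in $M_\R$.

We need two more facts. First, $X$ depends only on $d$, up to an automorphism of $S$; see \cite[Section~2]{HL22} and also \cite{HLL20,HK25}. Second, a projective combinatorial K3 surface with $2d$ triple points and index $k$ is the central fiber of a maximal degeneration, whose generic fiber has Picard lattice of discriminant $2d/k^2$ \cite[Proposition~2.13]{HL22}. Primitivity means $k=1$.

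\subsection{The lattice of double curves}
For a $1$-cochain $c$ on $\Gamma$ put $\Delta(c)=\sum_h c(h)D_h$, summing over all oriented edges. These classes make up $J$. The coboundary $g=\delta c$ is a function on the triangles with sum zero. We write $|g|^2=\sum_t g(t)^2$.

\begin{lemma}\label{lem:lattice}
\begin{enumerate}
\item We have $\Delta(c)^2=-|g|^2$ and $\Delta(c).\Delta_h=g(t(\bar h))-g(t(h))$.
\item The map $\Delta(c)\mapsto\delta c$ identifies $J/\Xi$ with $A_{2d-1}(-1)$. The lattices $M$ and $J/\Xi$ are orthogonal complements of each other in the unimodular lattice $\Xi^\perp/\Xi$.
\item Two curves on $Y^\nu$ are numerically equivalent in $\sY$ if and only if their difference lies in $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n_h$ be the degree of the normal bundle of the normalization of $D_h$. The triple point formula reads $n_h+n_{\bar h}=-2$. The nodes of the boundary correspond to the corners of the triangles. Let $c_1,c_2,c_3$ be the values of $c$ on the oriented sides of a triangle $t$. Its corners contribute $-2(c_1c_2+c_2c_3+c_3c_1)$ to $\Delta(c)^2$. If we split the term $(n_h+n_{\bar h})c(h)^2$ evenly between $t(h)$ and $t(\bar h)$, then $t$ receives a further $-(c_1^2+c_2^2+c_3^2)$. The total is $-g(t)^2$. Polarization gives the second formula in (1).

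The class $\xi_i$ is $\Delta(\delta 1_i)$. Since $\Gamma$ is a sphere, $\Xi=\Delta(\ker\delta)$, and the $\delta c$ are all integral functions with sum zero. This gives $J/\Xi\cong A_{2d-1}(-1)$, which has discriminant $2d$. As $M$ is torsion free, $\Xi$ is primitive in $N$, so $\Xi^\perp/\Xi$ is unimodular. The orthogonal complement of $M$ in it has discriminant $2d$ and contains $J/\Xi$ with finite index, so it equals $J/\Xi$. Hence $J=L^\perp$, which proves (2) and (3).
\end{proof}

\subsection{The Mori fan}
We use the following results of the minimal model program, see \cite[Section~3]{HL22} and \cite[Theorems~1.9, 2.3 and~2.6]{Kaw97}. Let $\Movo\subset L_\R$ be the interior of the movable cone. A birational map $\Phi:\sY\ratl\sY'$ to a minimal model over $S$ is an isomorphism in codimension one. We call $\Phi^*\Nef(\sY')$ its \emph{chamber}. Two such maps have the same chamber if they differ by an isomorphism, and otherwise their chambers have disjoint interiors. The chambers cover $\Movo$ and induce on it a locally finite, locally rational polyhedral decomposition. Rational nef and big classes are semiample.

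A \emph{flop} is the map between two minimal models whose chambers share a facet meeting $\Movo$. A general line segment shows that every $\Phi$ is a composition of flops followed by an isomorphism. The group $\Bir(\sY/S)=\Aut(X)$ acts on $L$, permuting the $\xi_i$ and the chambers.

\section{Curves and cones}\label{sec:cones}

\subsection{The nef cone}

\begin{lemma}\label{lem:curves}
An integral curve of negative square on $Y_i^\nu$ is a boundary component, a $(-1)$-curve meeting the boundary with total multiplicity one, or a $(-2)$-curve disjoint from the boundary. If $v\in N_i$ and $v^2=-1$, then $v$ or $-v$ is effective.
\end{lemma}

\begin{proof}
The first claim is adjunction. For the second, $\chi(v)+\chi(-v)=1$, so we may assume $\chi(v)\geq1$. Then $v$ or $K-v$ is effective, and $-K$ is effective.
\end{proof}

\begin{proposition}\label{prop:nef}
Let $a\in L$ be ample. A class $x\in L_\R$ is nef if and only if
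\begin{enumerate}
\item $x_i^2\geq0$ and $x_i.a_i\geq0$ for all $i$, and $x.D_h\geq0$ for all $h$;
\item $x.v\geq 0$ for all $i$ and all $v\in N_i$ with $a.v>0$ such that $v^2=-1$ or $v$ is a root orthogonal to all $D_h$.
\end{enumerate}
\end{proposition}

\begin{proof}
Nefness can be tested on $Y^\nu$, so the conditions are sufficient by Lemma~\ref{lem:curves}. Conversely, the vectors of square $-1$ in (2) are effective. The roots in (2) lie in $L$ and are effective on $X$ by Riemann--Roch.
\end{proof}

\subsection{Flopping curves}
A curve $C\subset Y$ is \emph{of type I} if it is the image of a $(-1)$-curve $B\subset Y^\nu$ that is not a boundary component. It is \emph{of type II} if it is a smooth double curve with $D_b^2=D_{\bar b}^2=-1$, where $b$ is its edge. We call $B$, respectively $D_b$ and $D_{\bar b}$, the \emph{lifts} of $C$. In both cases $C$ is a smooth rational curve with normal bundle $\sO(-1)^{\oplus2}$ in $\sY$. A flop is of type I or II if its exceptional locus is a single curve of that type.

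\begin{notation}\label{not:quadrilateral}
Let $C$ be of type II, with edge $b$ from $i$ to $j$. Let $b,s_1,s_2$ be the sides of $t(b)$ and $\bar b,s_3,s_4$ those of $t(\bar b)$, in cyclic order. The two triangles form a quadrilateral $Q$ with diagonal $b$ and oriented boundary
\[
j\xrightarrow{\ s_1\ }k\xrightarrow{\ s_2\ }i\xrightarrow{\ s_3\ }l\xrightarrow{\ s_4\ }j .
\]
Vertices of $Q$ may coincide, and sides of $Q$ may be glued to each other.
\end{notation}

A curve $C\subset\sY$ in a fiber over $S$ is \emph{$x$-trivial} if $x.C=0$.

\begin{proposition}\label{prop:small}
Let $x\in L_\R$ be nef. If $x\in\Movo$, then
\begin{equation}\label{eq:interior}
\bar x\text{ is ample and } x_i^2>0\text{ for all }i.
\end{equation}
The converse holds for rational $x$. If \eqref{eq:interior} holds, the $x$-trivial curves are finitely many pairwise disjoint curves of type I or II, and no two of those of type I meet the same double curve.
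\end{proposition}

\begin{proof}
The restriction $L_\R\to M_\R$ is open and sends movable classes to nef classes. Movable classes are also pseudoeffective on each $Y_i^\nu$. If $x\in\Movo$, then $x$ is the sum of a movable and an ample class, so \eqref{eq:interior} follows.

Assume \eqref{eq:interior}. No root of $L$ is orthogonal to $x$, since roots are effective on $X$ up to sign. By the Hodge index theorem, the $x$-trivial curves on $Y^\nu$ are finite in number and span a negative definite lattice. A $(-2)$-curve disjoint from the boundary is a root of $L$, so it is not among them. If $D_b$ is $x$-trivial, then so is $D_{\bar b}$, and hence
\[
\Delta_b^2=D_b^2+D_{\bar b}^2-2D_b.D_{\bar b}\leq-2 .
\]
By Lemma~\ref{lem:lattice}, equality holds and $t(b)\neq t(\bar b)$. So the double curve is smooth and of type II. Thus all $x$-trivial curves on $Y^\nu$ are $(-1)$-curves, and they are pairwise disjoint by negative definiteness.

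If two curves of type I with lifts $B,B'$ met the same double curve, then $B+B'$ or $B-B'$ would be a root of $L$ orthogonal to $x$. This is impossible. In all other cases, two of our curves meeting in $Y$ would lie on a common local branch of $Y$, so their lifts would meet. Hence the curves are disjoint.

Finally, if $x$ is rational, it is the pullback of an ample class under a small contraction. Then $y+mx$ is movable for every $y\in L$ and $m\gg0$, so $x\in\Movo$.
\end{proof}

\section{Flops on Picard}\label{sec:picard}

\subsection{Elementary modifications}

\begin{setup}\label{setup:flop}
Let $\Phi:\sY\ratl\sY'$ be the simultaneous elementary modification of a model in pairwise disjoint curves of type I or II, with $\sY'$ projective. By Proposition~\ref{prop:small}, every flop of a model is of this form. We recall the description from \cite{FM83}. The blow-up $p:\widetilde\sY\to\sY$ of these curves has an exceptional divisor $E_C\cong\P^1\times\P^1$ over each curve $C$. Contracting the other rulings gives $q:\widetilde\sY\to\sY'$, and $C'=q(E_C)$ has the same type as $C$. Contracting the lifts of all $C$, respectively all $C'$, gives morphisms to the same smooth surface,
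\[
Y^\nu\xrightarrow{\ \pi\ }Z\xleftarrow{\ \pi'\ }Y'^\nu .
\]
The new dual complex arises by replacing the diagonal of each quadrilateral $Q$ by the other one, so it inherits an orientation.

We match each lift $B$ of $C$ with a lift $B'$ of $C'$. For type I there is no choice. For type II we move both ends of $b$ one step along the oriented boundary of $Q$. This gives the diagonal $b'$ from $l$ to $k$, and we match $D_b$ with $D_{b'}$ and $D_{\bar b}$ with $D_{\bar b'}$.
\end{setup}

\begin{definition}\label{def:phic}
The \emph{combinatorial pushforward} is the isometry
\[
\phi_c:\Pic(Y^\nu)\to\Pic(Y'^\nu),\qquad \pi^*z+\sum_B m_BB\ \longmapsto\ \pi'^*z-\sum_B m_BB'.
\]
\end{definition}

\begin{proposition}\label{prop:single}
The map $\phi_c$ restricts to $\Phi_*$ on $\Pic(\sY)$, and $\sY'$ is again a model.
\end{proposition}

\begin{proof}
Let $y\in\Pic(\sY)$. Intersecting with the fibers of $q$ shows
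\[
q^*\Phi_*y=p^*y+\sum_C(y.C)E_C .
\]
The normalized strict transform of $Y$ in $\widetilde\sY$ is $Y^\nu\times_ZY'^\nu$. On it, $E_C$ restricts to $\sum(B+B')$, where $B$ runs through the lifts of $C$. Write $y|_{Y^\nu}=\pi^*z-\sum_B(y.B)B$. Then the displayed formula gives $(\Phi_*y)|_{Y'^\nu}=\pi'^*z+\sum_B(y.B)B'$, which is the first claim.

So $\Pic(\sY')$ maps isomorphically onto the primitive sublattice $\phi_c(L)$ of $\Pic(Y'^\nu)$. This sublattice is contained in the lattice $L'$ of $Y'$ and has the same rank. Hence $\phi_c(L)=L'$, and $\sY'$ is maximal. It is primitive because $X$ and the number of triple points have not changed.
\end{proof}

By induction, all minimal models birational to $\sY$ over $S$ are models of the DNV family.

\begin{remark}
If $v$ is a curve that is not contracted, with strict transform $v'$, then $\phi_c(v)=v'+\sum_B(v.B+v'.B')B'$. On the bases used in \cite[Section~6]{HL25} this gives the formulas of that paper.
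\end{remark}

\subsection{Walls}
A \emph{wall} is a hyperplane of $L_\R$ spanned by a facet of a chamber, where the facet meets $\Movo$.

\begin{proposition}\label{prop:walls}
Inside $\Movo$, the chambers are the closures of the regions of the locally finite arrangement of walls. All flops across a given wall involve the same number of curves of type I and the same number of curves of type II.
\end{proposition}

\begin{proof}
We describe the decomposition near $x\in\Movo$. Moving $x$ within its cell, we may assume that it is rational. The models whose chambers contain $x$ are small resolutions of one scheme $\sZ$, the Proj of the section ring of $x$. By Proposition~\ref{prop:small}, the singularities of $\sZ$ are nodes, one for each $x$-trivial curve. A node has two small resolutions. Their exceptional curves have the same type and, by Proposition~\ref{prop:single}, opposite numerical classes. Near $x$, the chamber of a small resolution is given by the inequalities $y.C\geq0$ for its exceptional curves $C$. These chambers cover a neighborhood of $x$. So the decomposition near $x$ is the one defined by the hyperplanes $C^\perp$.

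For a hyperplane $H$, the number of nodes of each type with $C^\perp=H$ is therefore a locally constant function of $x\in H\cap\Movo$. Since this set is convex, the function is constant. Both claims follow.
\end{proof}

\begin{corollary}
The chambers that can be reached from a given one by flops of type I cover a convex subset of $\Movo$.
\end{corollary}

\begin{proof}
They cover the closure of one region of the arrangement of those walls that are not of type I.
\end{proof}

For $d=1$ these sets give the maximal cones of the secondary fan of \cite{HL22}.

\begin{corollary}
The complex $\Gamma$, the lattices $N_i$, the classes $D_h$ and one ample class of a single model determine all chambers.
\end{corollary}

\begin{proof}
These data give $L$ and, by Proposition~\ref{prop:nef}, the nef cone. They also decide \eqref{eq:interior}: a nef class of positive square is ample on $X$ if and only if it is orthogonal to no root of $L$. Let $x$ be a general rational point of a facet meeting $\Movo$. By Lemma~\ref{lem:curves}, the lifts of the flopping curves are the vectors of square $-1$ in the $N_i$ that have positive degree and are orthogonal to $x$. Blowing down and up as in Setup~\ref{setup:flop} gives the lattice data of the adjacent model. The image under $\phi_c$ of a class near $x$ on the other side of the facet is ample on that model. Now iterate.
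\end{proof}

\subsection{Arbitrary birational maps}

\begin{theorem}\label{thm:canonical}
Let $\Phi:\sY\ratl\sY'$ be a birational map of models over $S$. Write $\Phi$ as a shortest possible sequence of flops followed by an isomorphism, and transport the orientation of $\Gamma$ along it. The composition $\phi_c$ of the combinatorial pushforwards of the flops and the pushforward of the isomorphism is independent of the sequence. It is an isometry that restricts to $\Phi_*$.
\end{theorem}

\begin{proof}
Only the independence remains to be shown. Sequences of flops are paths of adjacent chambers. Since $\Movo$ is convex, closed paths are generated by backtracks and by circuits around cells of codimension two. The models in such a circuit are small resolutions of one nodal scheme $\sZ$. Their dual complexes subdivide one cell complex, so the orientation of $\Gamma$ propagates unambiguously to all chambers.

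Call the crossing of a wall \emph{outward} if it starts on the side containing $\Nef(\sY)$. Attach to an outward crossing its combinatorial pushforward, and to the opposite crossing the inverse of that map. We claim that the composition along every closed path is the identity.

It suffices to consider a circuit as above. For each model in it, the Picard group of the normalized central fiber is the orthogonal sum of a fixed lattice $\Pic(Z)$ and one summand for each node of $\sZ$, spanned by the lifts of the exceptional curve. This summand depends only on the resolution chosen at that node. Crossing a wall $H$ outward applies a fixed isomorphism to the summand of each node with $C^\perp=H$, and the identity to all other summands. The circuit crosses each wall through the cell once in each direction. This proves the claim.

By Proposition~\ref{prop:walls}, a shortest path from $\Nef(\sY)$ to $\Phi^*\Nef(\sY')$ crosses each wall separating the two chambers exactly once, and no other wall. So all its crossings are outward, and the theorem follows.
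\end{proof}

\begin{remark}
The construction is compatible with composition when the numbers of flops add up, but not in general. A type II flop followed by its inverse interchanges $D_b$ and $D_{\bar b}$. The resulting isometry is the reflection in $\Delta_b$, which is trivial on $\Pic(\sY)$.
\end{remark}

\section{Classification of flops}\label{sec:classification}

\begin{setup}\label{setup:sigma}
Let $x\in\Movo$ be nef on $\sY$ and let $C$ be an $x$-trivial curve. We represent its class by a vector $u\in N_\Q$ and define a function $\sigma$ on oriented edges.

If $C$ is of type I, let $u$ be its lift, so that $u^2=-1$. Put $\sigma(h)=1$ for the edge $h$ with $u.D_h=1$.

If $C$ is of type II, let $u=\frac12(D_b+D_{\bar b})$, so that $u^2=-\frac12$. In Notation~\ref{not:quadrilateral}, put $\sigma(s_1)=\sigma(s_3)=\frac12$ and $\sigma(s_2)=\sigma(s_4)=-\frac12$.

In both cases $\sigma$ vanishes on all other oriented edges. The boundary components adjacent to $D_b$ are $D_{\bar s_2}$ and $D_{s_3}$, and those adjacent to $D_{\bar b}$ are $D_{s_1}$ and $D_{\bar s_4}$. So in both cases
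\begin{equation}\label{eq:sigma}
u.\Delta_h=\sigma(h)-\sigma(\bar h)\quad\text{for all }h.
\end{equation}
The $0$-chain $\sum_m(C.Y_m)[m]$ equals $[j]-[i]$ if $C$ is of type I and $h$ runs from $i$ to $j$. For type II it equals $[k]+[l]-[i]-[j]$. We call $C$ \emph{neutral} if this chain vanishes.
\end{setup}

\begin{proposition}\label{prop:alone}
If $C$ is not neutral, then no other $x$-trivial curve has a numerical class proportional to that of $C$.
\end{proposition}

\begin{proof}
The $0$-chain of $C$ is primitive. Otherwise $C$ would be of type II with $i=j\neq k=l$, but then the loop $b$ would separate $k$ from $l$. Suppose $C^*\neq C$ is $x$-trivial with a proportional class, and let $u^*,\sigma^*$ be its data. The factor of proportionality is positive and both chains are primitive, so the classes are equal.

By Lemma~\ref{lem:lattice}, the difference of a lift of $C$ and a lift of $C^*$ lies in $J$. For type II we have $u=D_b-\frac12\Delta_b$. Hence $u-u^*=\Delta(c)$, where $c$ has values in $\frac12+\Z$ on the edges of those among $C,C^*$ that are of type II, and in $\Z$ elsewhere. Since the curves are disjoint, their quadrilaterals have no triangle in common. So $g=\delta c$ has values in $\frac12+\Z$ on the quadrilaterals and in $\Z$ elsewhere. Moreover $\sum g=0$ and $|g|^2=-u^2-u^{*2}$. By Lemma~\ref{lem:lattice} and \eqref{eq:sigma}, the function
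\[
f(h)=g(t(h))+\sigma(h)-\sigma^*(h)
\]
satisfies $f(h)=f(\bar h)$. In particular $g$ is constant on each quadrilateral.

Suppose both curves are of type I. By Proposition~\ref{prop:small} they meet different double curves. The two edges join the same two distinct vertices, so they form a simple closed curve. Then $g$ is constant on either side, and its two values are consecutive integers. This contradicts $\sum g=0$.

We may therefore assume that $C$ is of type II, with quadrilateral $Q$. If $C^*$ is of type II, then $|g|^2=1$. So for some $\varepsilon=\pm1$, the function $g$ equals $\varepsilon/2$ on $Q$, equals $-\varepsilon/2$ on the other quadrilateral, and vanishes elsewhere. If $C^*$ is of type I, then $|g|^2=\frac32$. So $g$ equals $\varepsilon/2$ on $Q$, equals $-\varepsilon$ on one further triangle, and vanishes elsewhere.

Let $s,s^\dagger$ be the two opposite sides of $Q$ on which $\sigma=\varepsilon/2$. If $C^*$ is of type I, disregard the one edge whose double curve it meets. On all remaining oriented edges, $f$ takes the value $\varepsilon$ exactly at $s$ and $s^\dagger$. If $s^\dagger\neq\bar s$, these sides lie on two different edges, and $f(h)=f(\bar h)$ fails on one that was not disregarded. So $s^\dagger=\bar s$. This identifies $k,l$ with $i,j$ in some order, and $C$ is neutral, a contradiction.
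\end{proof}

If $C$ is neutral, then intersection with $C$ defines an element $\beta\in M^\vee\subset M_\Q$.

\begin{proposition}\label{prop:neutral}
Suppose there is a neutral $x$-trivial curve. Then $d\geq2$, and there are exactly $d+1$ such curves, two of type I and $d-1$ of type II. They all have the same class $\beta$, and $\beta^2=-1/2d$.
\end{proposition}

\begin{proof}
Let $C$ be neutral and $x$-trivial. By Lemma~\ref{lem:lattice} we can write $u=u_0+\Delta(c)$ with $u_0\in L_\Q$ and $c$ rational. Then $\beta$ is the image of $u_0$. It is nonzero and orthogonal to the ample class $\bar x$. With $g=\delta c$ we obtain
\begin{equation}\label{eq:hodge}
\beta^2=u^2+|g|^2<0,\qquad g(t(h))+\sigma(h)=g(t(\bar h))+\sigma(\bar h).
\end{equation}

\emph{Step 1: curves of type I.} The edge whose double curve meets $C$ is a loop. Let it have $p$ triangles on one side and $q=2d-p$ on the other. The function $g$ is constant on either side, jumps by $1$, and has sum zero. So $|g|^2=pq/2d$ and
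\[
\beta^2=\frac{(p-1)(q-1)-1}{2d}.
\]
Hence $\beta^2=-1/2d$, and the loop bounds a disc consisting of one triangle with its other two sides glued together. We call such a disc the \emph{piece} of $C$. It is unique if $d\geq 2$.

\emph{Step 2: curves of type II.} By \eqref{eq:hodge}, $g$ has a constant value $\gamma$ on $Q$. If $s$ is a side of $Q$ and $t(\bar s)$ lies outside $Q$, then $g(t(\bar s))=\gamma+\sigma(s)$. Across edges that do not belong to $Q$, the function $g$ does not change. So outside $Q$ it takes the value $\gamma+\frac12$ on $p$ triangles and $\gamma-\frac12$ on $q$ triangles, where $p+q=2d-2$. As $\sum g=0$,
\[
|g|^2=\frac{p+q}{4}-\frac{(p-q)^2}{8d}=\frac{d-1+pq}{2d},\qquad \beta^2=\frac{pq-1}{2d}.
\]
Hence $pq=0$ and $\beta^2=-1/2d$. By \eqref{eq:hodge}, a side of $Q$ can be glued to another side of $Q$ only if they are opposite. So $p=0$ forces $s_3=\bar s_1$, and $q=0$ forces $s_4=\bar s_2$. Both cannot happen on a sphere. Thus $d\geq2$, and $Q$ is a cylinder bounded by two loops, one at $i$ and one at $j$. We have $i\neq j$, since otherwise the glued edge would be a non-separating loop. We call this cylinder the \emph{piece} of $C$.

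\emph{Step 3: crossing a loop.} Let $h$ be a boundary loop of the piece of $C$, based at a vertex $i$. In both cases $C$ has exactly one lift $B$ on $Y_i^\nu$, and $B.\Delta_h=1$ for a suitable orientation of $h$. As $h$ is a loop, $\Delta_h$ is a root of $N_i$. So
\[
B^*=B+\Delta_h\in N_i
\]
has square $-1$ and the same degree as $B$ on every class in $L$. By Lemma~\ref{lem:curves} it is effective. It is thus a sum of $x$-trivial curves, which are disjoint $(-1)$-curves. Hence it is the lift of an $x$-trivial curve $C^*\neq C$ of class $\beta$. Since $B^*.\Delta_h\neq0$, the loop $h$ also bounds the piece of $C^*$. By Proposition~\ref{prop:small}, $C$ and $C^*$ are not both of type I, so $d\geq2$.

\emph{Step 4: counting.} The pieces of different neutral $x$-trivial curves have no triangle in common. For two cylinders this holds because the curves are disjoint. For two discs it follows from Proposition~\ref{prop:small}. Finally, no triangle of a cylinder has two of its sides glued together.

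So in Step 3 the pieces of $C$ and $C^*$ lie on opposite sides of $h$. The pieces of the curves of class $\beta$ therefore cover the sphere, and there are no other neutral $x$-trivial curves. The Euler characteristic shows that there are two discs. The remaining $2d-2$ triangles form $d-1$ cylinders.
\end{proof}

We call a flop of neutral curves a \emph{cylinder flop}, and its wall a \emph{cylinder wall}.

\begin{theorem}\label{thm:classification}
Every flop is of type I, of type II, or a cylinder flop. A cylinder flop involves two curves of type I and $d-1$ curves of type II, and can exist only for $d\geq2$. Distinct cylinder walls do not meet in $\Movo$.
\end{theorem}

\begin{proof}
If $x$ is a general point of a facet, all $x$-trivial curves have proportional classes. Now apply Propositions~\ref{prop:alone} and~\ref{prop:neutral}. For the last claim, let $x\in\Movo$ be arbitrary. By the proof of Proposition~\ref{prop:walls}, the cylinder walls through $x$ are given by the neutral $x$-trivial curves on any model on which $x$ is nef. These all have the same class.
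\end{proof}

\section{Cylinder flops}\label{sec:cylinder}

Throughout this section $d\geq2$.

\subsection{A model with a cylinder flop}

\begin{construction}\label{con:model}
Let $Y_0$ and $Y_{d+1}$ be obtained from $\P^2$ by blowing up a flex of a nodal cubic nine times along the cubic. The boundary is the strict transform of the cubic and has square $0$. It is linearly equivalent to a fiber of type $\mathrm{II}^*$, which consists of $(-2)$-curves disjoint from the boundary.

For $1\leq i\leq d$, let $Z_i=\P^1\times\P^1$, with toric boundary consisting of two sections $T_i^\pm$ and two fibers $F_i^\pm$. We obtain $Y_i^\nu$ by blowing up one point on each of $F_i^+$ and $F_i^-$, with exceptional curves $B_i^\pm$. The points are the corners $T_i^+\cap F_i^+$ and $T_i^-\cap F_i^-$, with two exceptions: on $F_1^-$ and $F_d^+$ we take the point $-1$ in toric coordinates. We denote strict transforms by the same letters. Now glue
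\[
F_i^+\text{ to }F_i^-\quad(1\leq i\leq d),\qquad T_i^+\text{ to }T_{i+1}^-\ \text{ and }\ B_i^+\text{ to }B_{i+1}^-\quad(1\leq i<d),
\]
and glue $T_1^-$ and $T_d^+$, which become nodal, to the boundaries of $Y_0$ and $Y_{d+1}$. We match the corners so that $\Gamma$ is a chain of $d-1$ cylinders closed off by two discs. It has a loop at each vertex $1,\dots,d$, and the $B_i^+$ with $i<d$ give the diagonals of the cylinders. The triple point formula holds on every edge.

Mark the flex on the two cubics and the point $-1$ on all other boundary components. On the boundary of each $Y_i^\nu$, every line bundle is represented by a divisor supported in the marked points; see \cite[Section~2]{GHK15} for the toric case. We choose the gluings so that they match the marked points. Then each class in $L$ restricts to the pullback of a line bundle on the double locus, and so it descends to $Y$. Thus $\Pic(Y)=L$. In particular the $\xi_i$ are Cartier, which is the criterion for $d$-semistability \cite{FS86}, \cite[Section~2]{HL22}. So $Y$ is a combinatorial K3 surface with $2d$ triple points.
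\end{construction}

\begin{lemma}\label{lem:exists}
This surface $Y$ is the central fiber of a model in degree $2d$ that has a cylinder flop. Its class is $\beta=-\rho/2d$, where $\rho=\sum_i(B_i^++B_i^-)$.
\end{lemma}

\begin{proof}
Choose the same ample class on $Y_0$ and $Y_{d+1}$, say of degree $m$ on the boundary. On each $Z_i$ take an ample class of degree $m$ on the sections. Pulling back gives a nef class $x\in L$ with $x_i^2>0$ for all $i$. The $x$-trivial curves on $Y^\nu$ are the $B_i^\pm$. One checks on each edge that $\rho\in L$, and $x-\varepsilon\rho$ is ample for small $\varepsilon>0$. So $Y$ is projective and has a maximal smoothing $\sY$.

Since $B_i^++F_i^+\sim B_i^-+F_i^-$, all $B_i^\pm$ are congruent modulo $J$. Hence $\rho.y=2d\,(B_1^-.y)$ for $y\in L$. So $\rho/2d$ lies in the dual of $\Pic(X)$ and has square $-1/2d$. Therefore $2d$ divides the discriminant of $\Pic(X)$, and $\sY$ is primitive.

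If $\bar x$ were not ample, there would be an $x$-trivial $(-2)$-curve on $X$. Its closure would restrict to a root of $L$ that is an integral combination of the $B_i^\pm$. Orthogonality to $J$ forces all coefficients to be equal, so its square would be divisible by $2d\geq4$. This is absurd. By Proposition~\ref{prop:small} we get $x\in\Movo$, and the $x$-trivial curves are neutral.

It remains to fix the sign. On $L$ the curves represent the functional $y\mapsto \rho.y/2d$. Only the wall $\beta^\perp$ matters in what follows, and we use $\beta$ for the class on either side of it. On $\sY$ it is $\rho/2d$, and on the flopped model it is $-\rho/2d$.
\end{proof}

Since $X$ depends only on $d$, the Mori fan has cylinder walls in every degree $2d\geq4$.

\subsection{The involutions}

\begin{lemma}\label{lem:torelli}
An isometry of $M$ that preserves the ample cone and acts by $\pm1$ on $M^\vee/M$ is induced by a unique automorphism of $X$.
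\end{lemma}

\begin{proof}
Let $K=\C((t))$. The surface $X_{\bar K}$ has Picard rank $19$: in rank $20$ it would be defined over $\bar\Q$, and the monodromy would be finite. So the Galois group acts trivially on $\Pic(X_{\bar K})$, and this group equals $M$ because the Brauer group of $K$ vanishes. Identify $\bar K$ with $\C$. The Torelli theorem \cite[Chapters~7 and~15]{Huy16} gives an automorphism of $X_{\bar K}$ with the required action.

An automorphism acting trivially on $M$ acts by $\pm1$ on the transcendental lattice, which has odd rank. The sign is $+1$, since $M^\vee/M\cong\Z/2d$ with $d\geq2$. So our automorphism is unique, and therefore descends to $K$.
\end{proof}

Let $H$ be a cylinder wall. It is the preimage of a hyperplane $\beta^\perp\subset M_\R$ that meets the ample cone, where $\beta\in M^\vee$ has square $-1/2d$. The vector $2d\beta$ lies in $M$ and has product $-1$ with $\beta$. Hence
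\[
M=\Lambda\oplus\Z\cdot 2d\beta ,
\]
where $\Lambda$ is even unimodular of signature $(1,17)$, and $\beta$ generates $M^\vee/M$. The reflection in $\beta^\perp$ is integral, fixes an ample class and acts by $-1$ on $M^\vee/M$. It is therefore induced by an involution $\iota_H\in\Aut(X)=\Bir(\sY/S)$.

\begin{theorem}\label{thm:involution}
The cylinder walls form a single infinite orbit under $\Bir(\sY/S)$. The involution $\iota_H$ fixes $H$ pointwise. Every flop across $H$ is $\iota_H$ followed by an isomorphism.
\end{theorem}

\begin{proof}
We first show that the class $\pm\beta\in M^\vee/M$ is independent of $H$. Take a curve of type I in a flop across $H$. Its lift lies in $\Xi^\perp$ and has components $\beta$ and $g$ in the duals of $M$ and $J/\Xi$. By Step 1 of the proof of Proposition~\ref{prop:neutral}, $g=\pm(1_t-\frac1{2d})$ for a triangle $t$. These are the shortest nonzero vectors of $A_{2d-1}^\vee$, and they all have the same class modulo $A_{2d-1}$ up to sign. The unimodular lattice $\Xi^\perp/\Xi$ identifies the two discriminant groups, so $\pm\beta$ is determined modulo $M$. The isometries $\phi_c$ preserve $L$, $J$ and $\Xi$, so the result does not depend on the model.

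Let $H'$ be a second cylinder wall, with data $\beta',\Lambda'$, and choose signs so that $\beta\equiv\beta'$ modulo $M$. Since $\Lambda\cong\Lambda'$, there is an isometry $\gamma$ of $M$ that preserves the positive cone and sends $\beta$ to $\beta'$. It acts trivially on $M^\vee/M$. A root $r+2dm\beta$ of $M$ with $r\in\Lambda$ and $m\neq0$ has $r^2=2dm^2-2>0$, so it is orthogonal to no positive vector of $\Lambda_\R$. The ample classes in $\Lambda_\R$ therefore form a Weyl chamber of $\Lambda$, and likewise for $\Lambda'$. After composing with an element of the Weyl group of $\Lambda$, we may assume that $\gamma$ preserves the ample cone. By Lemma~\ref{lem:torelli}, $H$ and $H'$ lie in one orbit.

The stabilizer of $H$ preserves a Weyl chamber of $\Lambda$. This chamber has $19$ simple roots, which span $\Lambda$ \cite{Vin75}, so the stabilizer is finite. The group $\Aut(X)$ is infinite, because the only Picard lattice of rank $19$ with finite automorphism group is the one with $d=1$ \cite{Nik83}. So the orbit is infinite.

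By conjugation, it suffices to prove that $\iota=\iota_H$ fixes $H$ pointwise for the wall of Lemma~\ref{lem:exists}. Let $r$ be a $(-2)$-curve of $Y_0$ or $Y_{d+1}$ disjoint from the boundary. Its class lies in $L$ and is effective on $X$, and $h^0(Y,\sO_Y(r))=1$. So $r$ is the central fiber of a prime divisor on $\sY$. The generic fiber of this divisor is a $(-2)$-curve orthogonal to $\rho$, and hence is preserved by $\iota$. Thus $\iota$ fixes $r\in L$.

Number the vertices $0,\dots,d+1$ as in Construction~\ref{con:model}. In the sum $\sum_i i\,\xi_i$, the coefficient of $D_h$ is the end vertex of $h$ minus its initial vertex. On $Y_i^\nu$ with $1\leq i\leq d$ this sum is the difference of the total transforms of $T_i^+$ and $T_i^-$, which is zero. So $\sum_i i\,\xi_i$ is the class of the boundary of $Y_0$ minus that of $Y_{d+1}$. It is therefore a combination of curves $r$ as above, and $\iota$ fixes it. Since $\iota$ permutes the $\xi_i$, whose only relation is $\sum\xi_i=0$, it fixes every $\xi_i$.

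For $y\in H$ we now have $\iota y-y\in\Xi_\R$. This vector is both invariant and anti-invariant under $\iota$, so it vanishes. Thus $\iota$ fixes $H$ pointwise and exchanges its two sides. It then exchanges the two chambers adjacent to any facet in $H$, which is the last claim.
\end{proof}

\subsection{Factorization}

\begin{theorem}\label{thm:factorization}
The group $W$ generated by the $\iota_H$ is an infinite free product of groups of order two. For every birational map $\Phi:\sY\ratl\sY'$ of models over $S$, there is a unique $w\in W$ such that $\Phi\circ w$ is a composition of flops of type I and II and isomorphisms.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:classification}, the cylinder walls are pairwise disjoint in $\Movo$. They cut this cone into convex regions whose adjacency graph is a tree, and $\iota_H$ exchanges the two regions adjacent to $H$. Let $\mathcal D$ be the region containing the ample cone of $\sY$.

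Let $H_1,\dots,H_m$ be walls bounding $\mathcal D$ with $H_j\neq H_{j+1}$. Then the regions $\iota_{H_1}\cdots\iota_{H_j}\mathcal D$, for $0\leq j\leq m$, form a path in the tree without backtracking. Every such path starting at $\mathcal D$ arises from exactly one sequence of this kind. Hence the involutions in the walls of $\mathcal D$ generate their free product, and this group acts simply transitively on the regions. Every $\iota_H$ is conjugate under it to one of its generators, so it equals $W$. By Theorem~\ref{thm:involution} it is infinite.

By Proposition~\ref{prop:walls} and Theorem~\ref{thm:classification}, two chambers are connected by flops of type I and II if and only if their interiors lie in the same region. There is exactly one $w\in W$ for which the interior of $w^*\Phi^*\Nef(\sY')$ lies in $\mathcal D$. This proves the theorem.
\end{proof}

For $d=1$ there are no cylinder walls, so $W$ is trivial and the factorization follows from Theorem~\ref{thm:classification}. This completes the proof of the Main Theorem. Since $w$ does not change the isomorphism class of a model, we also obtain the following.

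\begin{corollary}
In every degree, any two central fibers of models of the DNV family are connected by elementary modifications of type I and II, one curve at a time, through projective combinatorial K3 surfaces.\qed
\end{corollary}

\begin{thebibliography}{GHK15}

\bibitem[AE23]{AE23} V.~Alexeev and P.~Engel, \emph{Compact moduli of K3 surfaces}, Ann. of Math. (2) \textbf{198} (2023), 727--789.

\bibitem[DW19]{DW19} W.~Donovan and M.~Wemyss, \emph{Twists and braids for general 3-fold flops}, J. Eur. Math. Soc. \textbf{21} (2019), 1641--1701.

\bibitem[FM83]{FM83} R.~Friedman and D.~R.~Morrison, \emph{The birational geometry of degenerations: an overview}, in: The birational geometry of degenerations, Progr. Math. \textbf{29}, Birkh\"auser, 1983, 1--32.

\bibitem[FS86]{FS86} R.~Friedman and F.~Scattone, \emph{Type III degenerations of K3 surfaces}, Invent. Math. \textbf{83} (1986), 1--39.

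\bibitem[GHK15]{GHK15} M.~Gross, P.~Hacking and S.~Keel, \emph{Moduli of surfaces with an anti-canonical cycle}, Compos. Math. \textbf{151} (2015), 265--291.

\bibitem[HK25]{HK25} P.~Hacking and A.~Keating, \emph{Homological mirror symmetry for projective K3 surfaces}, arXiv:2503.05680.

\bibitem[HL22]{HL22} K.~Hulek and C.~Liese, \emph{The Mori fan of the Dolgachev--Nikulin--Voisin family in genus $2$}, \'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022), Art.~2.

\bibitem[HL25]{HL25} K.~Hulek and C.~Lehn, \emph{Combinatorial K3 surfaces and the Mori fan of the Dolgachev--Nikulin--Voisin family in degree $2$}, arXiv:2505.03963.

\bibitem[HLL20]{HLL20} K.~Hulek, C.~Lehn and C.~Liese, \emph{On the GHKS compactification of the moduli space of K3 surfaces of degree two}, arXiv:2010.06922.

\bibitem[Huy16]{Huy16} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

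\bibitem[Kaw97]{Kaw97} Y.~Kawamata, \emph{On the cone of divisors of Calabi--Yau fiber spaces}, Internat. J. Math. \textbf{8} (1997), 665--687.

\bibitem[Nik83]{Nik83} V.~V.~Nikulin, \emph{Factor groups of groups of automorphisms of hyperbolic forms with respect to subgroups generated by $2$-reflections. Algebro-geometric applications}, J. Soviet Math. \textbf{22} (1983), 1401--1475.

\bibitem[Pin83]{Pin83} H.~Pinkham, \emph{Factorization of birational maps in dimension $3$}, in: Singularities, Part 2, Proc. Sympos. Pure Math. \textbf{40}, Amer. Math. Soc., 1983, 343--371.

\bibitem[SB83]{SB83} N.~I.~Shepherd-Barron, \emph{Extending polarizations on families of K3 surfaces}, in: The birational geometry of degenerations, Progr. Math. \textbf{29}, Birkh\"auser, 1983, 135--171.

\bibitem[Vin75]{Vin75} \`E.~B.~Vinberg, \emph{Some arithmetical discrete groups in Loba\v cevski\u\i\ spaces}, in: Discrete subgroups of Lie groups and applications to moduli (Bombay, 1973), Oxford University Press, 1975, 323--348.

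\end{thebibliography}

\end{document}
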